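# Sharp and exponentially long differential equation approximation for dynamic alternative routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luczak approximated the link loads of a fully connected routing network on $n$ nodes by a differential equation, with error $O(n^{-1/2}\log n)$ on bounded time intervals. Her theorem applies up to times of order $\log\log n$. We obtain the optimal errors: $1/n$ for the network and $\sqrt{\log n/n}$ simultaneously for all nodes. When the solution converges to a linearly stable equilibrium, the approximation lasts for time $e^{cn^2}$ for the network and $e^{cn}$ for all nodes. These time scales are also optimal. It follows that the Gibbens–Hunt–Kelly network, with its actual graph structure, has mixing time $e^{\Theta(n^2)}$ in the bistable regime.

## 1. Introduction

### The model

Each of the $N=\binom n2$ links of $K_n$, $n\ge3$, has capacity $C$. Calls arrive at rate $\lambda$ for each pair of nodes and have independent $\mathrm{Exp}(1)$ durations. Each call draws $d$ intermediate nodes, uniformly with replacement. It uses its direct link if that link is not full. Otherwise it uses the first of the $d$ two-link routes that minimises the larger of the two loads. It is lost if all these routes contain a full link. The initial state is deterministic, and $\mathcal A$ denotes the generator.

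Measures are row vectors and $|\cdot|$ is the $\ell_1$ norm. Let $x_e$ be the load of link $e$, and let $I_e=\delta_{x_e}$. Averages run over distinct nodes other than those already fixed. The empirical load distributions of links, stars, two-link routes and triangles are
$$\mu=\operatorname{avg}_e I_e,\quad \mu_u=\operatorname{avg}_vI_{uv},\quad \mu_{uv}=\operatorname{avg}_w I_{uw}\otimes I_{vw},\quad \mu_\triangle=\operatorname{avg}_{u,v}I_{uv}\otimes\mu_{uv}.$$

For a law $\nu$ on $\{0,\dots,C\}^2$, put $S_i=\nu\{(j,k):j\vee k\ge i\}$ and
$$\psi_i(\nu)=\sum_{r=1}^dS_{i+1}^{r-1}S_i^{d-r}\quad(i<C),\qquad \psi_C=0.$$
Then $0\le\psi_i\le d$, and $\psi_i$ is nonincreasing in $i$. Let $Q(b)$ be the generator on $\{0,\dots,C\}$ with birth rates $b_j$, $j<C$, and death rates $j$. For laws $\eta,\zeta$ on $\{0,\dots,C\}$ define
$$b_j(\eta,\zeta)=\lambda+\lambda\eta(C)\sum_k\zeta(k)\psi_{j\vee k}(\eta\otimes\zeta)+\lambda\zeta(C)\sum_k\eta(k)\psi_{j\vee k}(\zeta\otimes\zeta)\tag{1}$$
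and $\Gamma(\eta,\zeta)=\eta\,Q(b(\eta,\zeta))$. The differential equation of [L] is
$$\dot\xi_t=F(\xi_t),\qquad F(\xi)=\Gamma(\xi,\xi).$$
A zero of $F$ is *linearly stable* if all eigenvalues of $DF$ there, on zero-sum vectors, have negative real part.

To measure inhomogeneity, let $\varepsilon_{uv}(\zeta)=|\mu_{uv}-\zeta\otimes\zeta|$ and
$$\theta_u^2=\operatorname{avg}_v\varepsilon_{uv}(\mu)^2,\qquad \theta^2=\operatorname{avg}_u\theta_u^2,\qquad \tau=|\mu_\triangle-\mu^{\otimes3}|.$$
Then $\tau\le\theta$. Taking marginals gives $|\mu_u-\zeta|\le\operatorname{avg}_v\varepsilon_{uv}(\zeta)$, so $|\mu_u-\mu|\le\theta_u$.

Luczak uses $\phi=\max(\phi^1,\phi^2,\phi^3)$. Here $\phi^1$ is the largest entrywise difference between any $\mu_{uv}$ and the product of its marginals, and $\phi^2=\frac{n-1}{n-2}\max\|\mu_u-\mu_v\|_\infty$. Also $\phi^3=\max D_{uv}/(n-2)$, where $D_{uv}$ counts indirectly routed calls with endpoints $u,v$. We have
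$$\varepsilon_{uv}(\zeta)\le(C+1)^2\phi^1+2\max_w|\mu_w-\zeta|+\tfrac4{n-1}.$$
Thus $\theta_u,\theta,\tau=O(\phi+1/n)$ for fixed $C$.

### Previous results

For $d=1$, the limit equation was proposed by Gibbens, Hunt and Kelly [GHK]. It was proved by Crametz and Hunt [CH] and by Graham and Méléard [GM1]. Graham and Méléard [GM2] also proved tightness of the global fluctuations on bounded time intervals, for $d=1$ and independent initial loads.

The best quantitative result I know for general $d$ and deterministic initial states is [L, Theorem 1.1]. It bounds $\max_u\|\mu_u(t)-\xi_t\|_\infty$ on $[0,T]$, up to a factor polynomial in $\lambda,d,C,T$, by
$$\big(\text{initial error}+\phi(0)+n^{-1/2}\log n\big)\,e^{216(\lambda+1)d^2(C+1)^3T}.$$
For $d=1$, the exponent has $C+1$ in place of $(C+1)^3$. The theorem requires $\log n\ge e^{800d\lambda T}$. Luczak expected, but could not prove, that the error in the network-wide counts $N\mu$ is $O(n)$ up to logarithms [L, §9].

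Brightwell and Luczak [BL] proved rapid mixing and an $O(n^{-1/2}\log n)$ approximation in equilibrium. They assume $\lambda<1/(8d+4)$ or $\lambda\ge8000C^2d\log(240C^2d)$.

For $d=1$, Martirosyan and Robert [MR] proved that $F$ can have three zeros. Olesker-Taylor [O] proved exponentially slow mixing for large $C$ and $\lambda/C\in(a_c,1)$, where $a_c=(5\sqrt{10}-13)/3$. His result concerns a simplified model with no graph structure and no calls that hold two links.

### New results

The first theorem improves Luczak's in its own setting. The exponent is independent of $C$, the conditions on $n$ and $\phi^3$ disappear, and $\log n$ becomes $\sqrt{\log n}$.

**Theorem 1.** Let $\Phi_t=\max_u\operatorname{avg}_v|\mu_{uv}(t)-\xi_t\otimes\xi_t|$. For all $n,\lambda,d,C,T,\xi_0$, all initial states and all $s>0$, with probability at least $1-e^{-s}$, for every $t\le T$,
$$\max_u|\mu_u(t)-\xi_t|\le\Phi_t\le e^{9\lambda d^2t}\left(\Phi_0+70(1+\Lambda T)^{3/2}\sqrt{\frac{s+2\log n+(C+1)^2}{n}}\right),$$
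where $\Lambda=\lambda(2d+1)+C$.

In the remaining results $\lambda,d,C$ are fixed but arbitrary. Let $J\subseteq[0,T]$ be an interval and let $s\ge1$. Put
$$p_*=1-(|J|+1)e^{-s}-(T+1)e^{-cn^2}.$$

**Theorem 2 (homogeneity is always stable).** There are $c,K>0$, depending only on $\lambda,d,C$, with the following property. If $\theta(0)\le c$, then with probability at least $p_*$, for all $t\in J$ and all $u$,
$$\begin{aligned}
\theta(t)&\le K\big(e^{-ct}\theta(0)+\sqrt{n+s}/n\big),\\
\theta_u(t)&\le K\big(e^{-ct}(\theta_u(0)+\theta(0))+\sqrt{(s+\log n)/n}\,\big),\\
\tau(t)+|\mathcal A\mu-F(\mu)|(t)&\le K\big(e^{-ct}(\theta(0)^2+\tau(0))+\sqrt s/n\big).
\end{aligned}$$

**Theorem 3 (main theorem).** Let $\Delta_0=|\mu(0)-\xi_0|$. Assume one of the following:

- **(a)** $T\le T_0$ for a fixed $T_0$.
- **(b)** $\xi_t$ converges to a linearly stable zero, $\Delta_0+\theta(0)\le c$, and $T$ is arbitrary.

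Then with probability at least $p_*$, for all $t\in J$ and all $u$,
$$|\mu(t)-\xi_t|\le K\Big(e^{-ct}\big(\Delta_0+\theta(0)^2+\tau(0)\big)+\frac{\sqrt s}n\Big),\tag{2}$$
$$|\mu_u(t)-\xi_t|\le K\Big(e^{-ct}\big(\Delta_0+\theta(0)+\theta_u(0)\big)+\sqrt{\frac{s+\log n}n}\,\Big).\tag{3}$$
The constants $c,K>0$ depend on $\lambda,d,C$, and on $T_0$ in case (a) or $\xi_0$ in case (b).

Bound (2) gives the $O(n)$ error that Luczak expected, with no logarithm. Its initial term vanishes for the empty network with $\xi_0=\delta_0$. By a variance calculation, that term has mean $O(1/n)$ for independent initial loads with law $\xi_0$. In case (b) it is always at most $1/n$ after time $O(\log n)$.

Let $\pi$ be the stationary law and $t_{\rm mix}$ the total variation mixing time.

**Corollary 4.** For large $n$:

1. If $\xi^*$ is a linearly stable zero, then either $t_{\rm mix}\ge e^{cn^2}$ or $\mathbb E_\pi|\mu-\xi^*|\le K/n$.
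2. If $F$ has two linearly stable zeros, then $t_{\rm mix}=e^{\Theta(n^2)}$.
3. There are two such zeros when $d=1$, $\lambda=aC$, $a\in(a_c,1)$ and $C\ge C_0(a)$.

**Proposition 5 (sharpness).** Fix any $\lambda,d,C$.

1. Start from the empty network and fix $t>0$. Each of the events $|\mu(t)-\xi_t|\ge c/n$ and $\max_u|\mu_u(t)-\xi_t|\ge c\sqrt{\log n/n}$ has probability bounded away from zero as $n\to\infty$.
2. With probability tending to one, the network is empty at some time in $[1,e^{Kn^2}]$, and all links at a given node are empty at some time in $[1,e^{Kn}]$.
3. There are a time $t>0$ and, for infinitely many $n$, initial states with at most $\lambda N$ calls, $\phi(0)=O(n^{-1/2})$ and $\Delta_0=0$, for which $|\mu(t)-\xi_t|\ge cn^{-1/2}$ with probability tending to one. Thus $\tau(0)$ cannot be omitted from (2).

**Method.** The key fact is that a single node in a homogeneous environment obeys a contracting equation for *all* parameters (Lemma 6). This holds even when the network is bistable. We combine it with a splitting of the load matrix into a noise term, small in operator norm, and a remainder, small in mean square.

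Route statistics come from [CH, L], and nodewise couplings appear in [L, BL]. We also use path coupling [BD] and the relation between codegrees and eigenvalues in quasirandom graphs [CGW]. Subtracting the solution of the linear stochastic equation is a standard device from stochastic PDE.

We use Freedman's inequality in continuous time (see [vdG]). If a real martingale $M$ starts at $0$, has jumps at most $j$ in absolute value, and satisfies $\langle M\rangle_T\le v$, then
$$\mathbb P\Big(\sup_{t\le T}M_t>\sqrt{2v\ell}+\tfrac23j\ell\Big)\le e^{-\ell}.\tag{4}$$

## 2. Drift formulas

Put $m=n-2$. If $uv$ is full, calls for $uv$ are placed on the route through $w$ at rate exactly $\frac\lambda m\psi_{x_{uw}\vee x_{vw}}(\mu_{uv})$. Hence $\mathcal AI_e=I_eQ(\beta_e)$, where
$$\beta_{uv}(j)=\lambda+\lambda\operatorname{avg}_w\big[I_{uw}(C)\psi_{j\vee x_{vw}}(\mu_{uw})+I_{vw}(C)\psi_{j\vee x_{uw}}(\mu_{vw})\big].\tag{5}$$
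Each link changes at rate at most $\Lambda$, and each transition changes at most two links.

For a law $\zeta$, let $E_e(\zeta)=\mathcal AI_e-I_eQ(b(\zeta,\zeta))$. We claim that
$$|E_{uv}(\zeta)|\le\lambda d\,\varepsilon_{uv}(\zeta)+\lambda d(d-1)\operatorname{avg}_w\big(\varepsilon_{uw}(\zeta)+\varepsilon_{vw}(\zeta)\big).\tag{6}$$
In (5), first replace the arguments of $\psi$ by $\zeta\otimes\zeta$, using $|\psi_i(\nu)-\psi_i(\nu')|\le\binom d2|\nu-\nu'|$. The average is then the $\mu_{uv}$-integral of a function with values in $[0,d]$, since $\psi_C=0$. Replacing $\mu_{uv}$ by $\zeta\otimes\zeta$ changes this integral by at most $d\varepsilon_{uv}(\zeta)/2$, and turns (5) into $b_j(\zeta,\zeta)$. Finally, $|E_e(\zeta)|\le2\|\beta_e-b(\zeta,\zeta)\|_\infty$. This proves (6).

For the global drift, define
$$G(\nu)=\lambda\sum_{j,k<C}\nu(j,k)\psi_{j\vee k}(\nu)(\delta_{j+1}-\delta_j+\delta_{k+1}-\delta_k).$$
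Grouping indirect arrivals by their endpoints gives
$$\mathcal A\mu-F(\mu)=\operatorname{avg}_{u,v}I_{uv}(C)\big(G(\mu_{uv})-G(\mu\otimes\mu)\big).\tag{7}$$

## 3. Proof of Theorem 1

In this section $E_e=E_e(\xi_t)$. Let $Q_t^{(2)}$ generate two independent chains with generator $Q(b(\xi_t,\xi_t))$. Then
$$d(\mu_{uv}-\xi_t^{\otimes2})=(\mu_{uv}-\xi_t^{\otimes2})Q_t^{(2)}dt+B_{uv}\,dt+dM^{uv},$$
where $M^{uv}$ is a martingale and
$$|B_{uv}|\le\operatorname{avg}_w(|E_{uw}|+|E_{vw}|)+4(\lambda+D_{uv})/m.$$
The last term accounts for simultaneous changes of $uw$ and $vw$, which come only from calls with endpoints $u,v$. The capacity constraints give $\operatorname{avg}_vD_{uv}\le C$.

Every nonnegative array $a$ satisfies
$$\operatorname{avg}_{v,w}(a_{uw}+a_{vw})\le3\max_{u'}\operatorname{avg}_va_{u'v}.$$
Applying this twice, with (6), gives $\operatorname{avg}_v|B_{uv}|\le9\lambda d^2\Phi_t+4\Lambda/m$.

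Test $M^{uv}$ against a vector of signs. The resulting martingale has jumps at most $4/m$, occurring at rate at most $2m\Lambda$. Put $\ell=s+2\log n+(C+1)^2$. By (4) and a union bound over pairs and signs, with probability at least $1-e^{-s}$,
$$M^*:=\max_{u,v}\sup_{t\le T}|M^{uv}(t)|\le8\sqrt{\Lambda T\ell/m}+3\ell/m.$$

The propagator of $Q^{(2)}$ is nonexpanding in $\ell_1$, and $\|Q_t^{(2)}\|\le4\Lambda$. Use variation of constants and integrate the martingale term by parts. This gives
$$\Phi_t\le\Phi_0+(1+4\Lambda T)M^*+4\Lambda T/m+9\lambda d^2\int_0^t\Phi_{t'}\,dt'.$$
If $\ell\le m$, the two middle terms sum to at most $39(1+\Lambda T)^{3/2}\sqrt{\ell/m}$. Gronwall's lemma and $m\ge n/3$ then finish the proof. If $\ell>m$, the claim follows from $\Phi_t\le2$. ∎

## 4. A single node

For zero-sum vectors put $\|a\|_{\mathsf W}=\sum_{i=1}^C|\sum_{j\ge i}a(j)|$. For two laws, $\|\eta-\eta'\|_{\mathsf W}$ is their Wasserstein-1 distance.

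**Lemma 6.** For every law $\zeta$, the map $\eta\mapsto\Gamma(\eta,\zeta)+\Lambda\eta$ is $(\Lambda-1)$-Lipschitz in $\|\cdot\|_{\mathsf W}$.

*Proof.* Consider three random maps $x\mapsto x'$.

*Own calls.* The input is $(x_0,\dots,x_d)$. Draw $y_1,\dots,y_d$ independently from $\zeta$. If $x_0<C$, increase $x_0$ by one. Otherwise increase $x_r$ for the first $r\ge1$ minimising $x_r\vee y_r$, provided that minimum is below $C$.

Compare the inputs $x$ and $x+e_i$. If coordinate $i$ is not selected for $x$, both inputs lead to the same decision. If it is selected, then $x'=x+e_i$, which is within distance one of $(x+e_i)'$. So the map is 1-Lipschitz in $\ell_1$.

*Transit calls.* The input is $(x_1,x_2)$. Draw $h\in\{0,\dots,C\}$ with $\mathbb P(h>i)=\zeta(C)\psi_i(\zeta\otimes\zeta)/d$. This is possible because $\psi_i$ is nonincreasing. Increase both coordinates if $x_1\vee x_2<h$.

If the decisions for $x$ and $x+e_i$ differ, the outputs are $x+e_1+e_2$ and $x+e_i$. So this map is also 1-Lipschitz.

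*Departures.* The input is a single load $x$, and $x'=x-\mathbf 1\{U\le x\}$ with $U$ uniform on $\{1,\dots,C\}$. This multiplies expected distances by $1-1/C$.

Give each map independent inputs with law $\eta$. Let $\mathcal T_1\eta,\mathcal T_2\eta,\mathcal T_3\eta$ be the respective sums of the laws of the output coordinates. Coupling the inputs optimally, coordinate by coordinate, shows that these maps have Lipschitz constants at most $d+1$, $2$ and $1-1/C$. By (1),
$$\Gamma(\eta,\zeta)=\lambda\big(\mathcal T_1\eta-(d+1)\eta\big)+\tfrac{\lambda d}2(\mathcal T_2\eta-2\eta)+C(\mathcal T_3\eta-\eta).$$
After adding $\Lambda\eta$, the Lipschitz constant is at most $\lambda(d+1)+\lambda d+C-1=\Lambda-1$. ∎

From now on, $\lesssim$ and $O(\cdot)$ hide constants depending only on $\lambda,d,C$, unless stated otherwise.

For an $n\times n$ array $A$ of vectors or tensors, put
$$\|A\|_u^2=\frac1n\sum_v|A_{uv}|^2,\qquad \|A\|_2^2=\frac1n\sum_u\|A\|_u^2.$$
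For a family indexed by nodes, $\|\cdot\|_2$ likewise denotes the root mean square. Arrays indexed by links are symmetric with zero diagonal. For such arrays define $\|A\|_{\rm op}=n^{-1}\max_j\|A(j)\|_{\ell_2\to\ell_2}$ and
$$(A*B)_{uv}=\frac1n\sum_wA_{uw}\otimes B_{wv},\qquad \triangle(A)=\frac1{n^2}\sum_{u,v}A_{uv}\otimes(A*A)_{uv}.$$
Elementary matrix inequalities give
$$\begin{gathered}\|A\|_{\rm op}\le\|A\|_2,\qquad \|A\|_{\rm op}^2\le\|A*A\|_2,\qquad \|A*B\|_u\lesssim\|A\|_u\|B\|_{\rm op},\\ \|A*B\|_2=\|B*A\|_2\lesssim\|A\|_2\|B\|_{\rm op}.\end{gathered}\tag{8}$$

Let $Z_e=I_e-\mu$, $z_u=\mu_u-\mu$ and $H=Z*Z$. Then $\sum_uz_u=0$ and, for $u\ne v$,
$$\mu_{uv}=\mu\otimes\mu+z_u\otimes\mu+\mu\otimes z_v+H_{uv}+O(1/n).\tag{9}$$
Taking marginals gives $|z_u|,|z_v|\le\varepsilon_{uv}(\mu)+O(1/n)$. Hence
$$\theta_u\lesssim|z_u|+\|z\|_2+\|H\|_u+1/n,\qquad |z_u|+\|H\|_u\lesssim\theta_u+n^{-1/2}.\tag{10}$$

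Substitute $I_e=\mu+Z_e$ in $\mu_\triangle$. Terms with one factor $Z$ vanish, and terms with two are $O(\|z\|_2^2+1/n)$. Thus
$$\mu_\triangle-\mu^{\otimes3}=\triangle(Z)+O(\theta^2+1/n).\tag{11}$$
Taylor expansion of $G$ in (7) now gives
$$\mathcal A\mu-F(\mu)=DG(\mu\otimes\mu)\big[\triangle(Z)(C,\cdot,\cdot)\big]+O(\theta^2+1/n).\tag{12}$$

The next estimate has no error term linear in $\|z\|_2$, and it does not assume that $z_u$ is small.

**Lemma 7.** $\ |\mathcal A\mu_u-\Gamma(\mu_u,\mu)|\lesssim\|H\|_u+\|H\|_2+\|z\|_2^2+1/n$.

*Proof.* Since $\sum_vz_v=0$,
$$\operatorname{avg}_vI_{uv}\otimes z_v=\frac1n\sum_wH_{uw}+O(1/n)=O(\|H\|_u+1/n).$$
By (9), $\mu_{uv}=\mu_u\otimes\mu+\mu\otimes z_v+H_{uv}+O(1/n)$. Let $f$ be a polynomial of bounded degree, with bounded coefficients independent of $v$. Taylor expansion, with the preceding estimate applied to the term linear in $z_v$, gives
$$\operatorname{avg}_vI_{uv}(i)f(\mu_{uv},z_v)=\mu_u(i)f(\mu_u\otimes\mu,0)+O(\|H\|_u+\|z\|_2^2+1/n).\tag{13}$$

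Direct arrivals and departures contribute identically to $\mathcal A\mu_u$ and $\Gamma(\mu_u,\mu)$. By (5), the remaining flow from load $j$ to load $j+1$ is $\lambda\sum_k(U_{jk}+U'_{jk})$, where
$$\begin{aligned}U_{jk}&=\operatorname{avg}_wI_{uw}(C)\,\mu_{uw}(j,k)\,\psi_{j\vee k}(\mu_{uw}),\\ U'_{jk}&=\operatorname{avg}_{v,w}I_{uv}(j)I_{uw}(k)I_{vw}(C)\,\psi_{j\vee k}(\mu_{vw}).\end{aligned}$$
By (13), $U_{jk}$ equals $\mu_u(C)\mu_u(j)\mu(k)\psi_{j\vee k}(\mu_u\otimes\mu)$, up to the allowed error.

For $U'_{jk}$, use (9) to write
$$\psi_{j\vee k}(\mu_{vw})=\psi_{j\vee k}(\mu\otimes\mu)+\ell_1(z_v)+\ell_2(z_w)+O(|H_{vw}|+|z_v|^2+|z_w|^2+1/n),$$
with bounded linear forms $\ell_1,\ell_2$ independent of $v,w$. Up to the allowed error, $U'_{jk}$ is therefore
$$\operatorname{avg}_vI_{uv}(j)\mu_{uv}(k,C)\big(\psi_{j\vee k}(\mu\otimes\mu)+\ell_1(z_v)\big)+\operatorname{avg}_wI_{uw}(k)\mu_{uw}(j,C)\ell_2(z_w).$$
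By (13), its main term is $\mu_u(j)\mu_u(k)\mu(C)\psi_{j\vee k}(\mu\otimes\mu)$. The two main terms match (1). ∎

## 5. The noise

From now on put $Q_t=Q(b(\mu(t),\mu(t)))$, $E_e=E_e(\mu(t))$ and
$$\bar E=\operatorname{avg}_eE_e=\mathcal A\mu-F(\mu).$$
Let $P_{t',t}$ be the propagator of $Q_t$, defined separately for each sample path. From any state, the corresponding birth–death chain is at $0$ after unit time with probability at least $e^{-\Lambda}(1-e^{-1})^C$. So there is a constant $\gamma\in(0,1]$ such that
$$|aP_{t',t}|\lesssim e^{-\gamma(t-t')}|a|\quad\text{for all zero-sum }a.\tag{14}$$

Let $M_e$ be the martingale part of $I_e$. Put $\bar M=\operatorname{avg}_eM_e$ and $\tilde M_e=M_e-\bar M$. Then
$$dZ_e=(Z_eQ_t+E_e-\bar E)\,dt+d\tilde M_e.$$
Consequently $Z=Y+R$ and $Y=V+W$, where
$$V_e=Z_e(0)P_{0,t},\qquad W_e=\int_0^td\tilde M_e(t')\,P_{t',t},\qquad R_e=\int_0^t(E_e-\bar E)(t')\,P_{t',t}\,dt'.$$
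These are pathwise Stieltjes integrals. By (14), the entries of $R$, and hence those of $Y$, are uniformly bounded. Write $y_u=\operatorname{avg}_vY_{uv}$ and $\rho_u=\operatorname{avg}_vR_{uv}$, so that $z_u=y_u+\rho_u$.

The process $Y$ is adapted and satisfies $dY=YQ_t\,dt+d\tilde M$. At a jump, at most two of its link entries change by $O(1)$, and the others change by $O(n^{-2})$. Hence $\triangle(Y)$ changes by $O(n^{-2})$. The part of this change that is nonlinear in the jump of $Y$ is $O(n^{-3})$, because two distinct links lie in at most one triangle. Jumps occur at rate $O(n^2)$. The product rule and compensation therefore give
$$d\triangle(Y)=\triangle(Y)Q_t^{(3)}dt+O(1/n)\,dt+dM^\triangle.\tag{15}$$
Here $Q^{(3)}$ generates $P^{\otimes3}$, and $M^\triangle$ is a martingale with jumps $O(n^{-2})$ at rate $O(n^2)$. All terms in (15) have zero sum in each index.

**Lemma 8.** Let $k\ge0$ be an integer and $s\ge1$. With probability at least $1-e^{-s}$, for all $t\in[k,k+1]$, writing $B=\tilde M(t)-\tilde M(k)$,
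$$\begin{aligned}
\|B\|_{\rm op}&\lesssim\sqrt{n+s}/n,\\
\max_u|\operatorname{avg}_vB_{uv}|+\max_{u,v}|(B*Z(0))_{uv}|&\lesssim\sqrt{(s+\log n)/n},\\
|\bar M(t)-\bar M(k)|+|M^\triangle(t)-M^\triangle(k)|&\lesssim\sqrt s/n.
\end{aligned}$$

*Proof.* Fix a load $j$, a number $\ell\ge1$, and reals $a_e$ with $\sum a_e^2\le1$. We claim that, with probability at least $1-2e^{-\ell}$,
$$\sup_{t\in[k,k+1]}\Big|\sum_ea_e\big(M_e(t)-M_e(k)\big)(j)\Big|\lesssim\sqrt\ell.\tag{16}$$
Each increment $M_e(t)-M_e(k)$ is bounded deterministically, since $I_e$ and $\mathcal AI_e$ are bounded. So the terms with $|a_e|>\ell^{-1/2}$ contribute $O(\sqrt\ell)$. The other terms form a martingale with jumps at most $2\ell^{-1/2}$ and predictable variation at most $2\Lambda$. Now (4) proves (16). The same bound holds for $\tilde M$, because centring the coefficients does not increase $\sum a_e^2$.

The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net of the unit sphere. There is such a net with at most $9^n$ points. Applying (16) at these points, with $\ell=s+O(n)$, proves the first bound.

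Each coordinate in the second bound is a linear form whose squared coefficients sum to $O(1/n)$. Take $\ell=s+O(\log n)$. For $\bar M$, the squared coefficients sum to $1/N$; take $\ell=s+O(1)$.

For $M^\triangle$, (4) gives $O(\sqrt s/n+s/n^2)$, which suffices if $s\le n^2$. For larger $s$, use the fact that its increments on $[k,k+1]$ are bounded, by (15). ∎

Let $\mathcal G_{k,s}$ be the event that, for each $0\le i\le k$, the bounds of Lemma 8 hold on $[k-i,k-i+1]$ with parameter $s+i+1$. Then $\mathbb P(\mathcal G_{k,s})\ge1-e^{-s}$.

For an integer $i\le t$, put $i'=\min(i+1,t)$ and $B(t')=\tilde M(t')-\tilde M(i)$. Integration by parts gives
$$\int_i^{i'}d\tilde M\,P_{t',t}=B(i')P_{i',t}+\int_i^{i'}B(t')Q_{t'}P_{t',t}\,dt'.\tag{17}$$
The same linear map acts on every entry of $B(t')$. By (14), each seminorm in the first two lines of Lemma 8, applied to (17), is therefore at most $O(e^{-\gamma(t-i)})$ times its supremum on $B$. The same argument applies to $M^\triangle$ and $P^{\otimes3}$.

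Sum over $i$. On $\mathcal G_{k,s}$, for all $t\le k+1$ and with $s_t=s+k+1-t$, we obtain
$$\begin{aligned}
\|W\|_{\rm op}&\lesssim\sqrt{n+s_t}/n,\\
\max_u|\operatorname{avg}_vW_{uv}|+\max_{u,v}|(W*V)_{uv}|&\lesssim\sqrt{(s_t+\log n)/n},\\
|\triangle(Y)-\triangle(Z(0))P_{0,t}^{\otimes3}|&\lesssim\sqrt{s_t}/n.
\end{aligned}\tag{18}$$

Define
$$\alpha=\|y\|_2+\|Y*Y\|_2+n^{-1/2},\qquad \alpha_u=|y_u|+\|Y*Y\|_u.$$
We have $Y*Y=H(0)P_{0,t}^{\otimes2}+W*V+Y*W$, and the row averages of $W$ have root mean square $O(\|W\|_{\rm op})$. So (8), (10) and (18) give, on the same event,
$$\alpha(t)\lesssim e^{-\gamma t}\theta(0)+\frac{\sqrt{n+s_t}}n,\qquad \alpha_u(t)\lesssim e^{-\gamma t}\theta_u(0)+\sqrt{\frac{s_t+\log n}n}.\tag{19}$$

## 6. Proofs of Theorems 2 and 3

For $f\ge0$ and $0\le\kappa\le\gamma/2$, write
$$[f]_\kappa(t)=\sup_{t'\le t}e^{-\kappa(t-t')}f(t').$$
Then $[f^2]_\kappa=[f]_{\kappa/2}^2$ and $[f^2]_\kappa\le[f]_0[f]_\kappa$. If $f(t)\le\int_0^te^{-\gamma(t-t')}g(t')\,dt'$, then $[f]_\kappa\le(2/\gamma)[g]_\kappa$.

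**Lemma 9.** Let $f,g\ge0$ be bounded càdlàg functions on $[0,T]$. Suppose that $[f]_\kappa\le L([g]_\kappa+[f^2]_\kappa)$ for all $\kappa\in[0,\gamma/2]$, and that $g\le1/(16L^2)$. Suppose also that $f(0)$ and all jumps of $f$ are at most $1/(4L)$. Then $[f]_\kappa\le2L[g]_\kappa$.

*Proof.* At a first time when $f\ge1/(4L)$, we would have $[f]_0\le1/(2L)$. The hypothesis with $\kappa=0$ would then give $f\le2L[g]_0\le1/(8L)$, a contradiction. So $f<1/(4L)$ throughout, and the quadratic term can be absorbed for every $\kappa$. ∎

Put $r=\|R\|_2$. The next lemma is deterministic.

**Lemma 10.** There is $\delta>0$ such that, if $\alpha\le\delta$ on $[0,T]$, then on $[0,T]$, for all $\kappa\in[0,\gamma/2]$,
$$[r]_\kappa+[\theta]_\kappa\lesssim[\alpha]_\kappa,\qquad [\theta_u]_\kappa\lesssim[\alpha_u]_\kappa+[\alpha]_\kappa,\qquad [\tau+|\bar E|]_\kappa\lesssim[|\triangle(Y)|]_\kappa+[\alpha^2]_\kappa.$$

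*Proof.* Expand $H=(Y+R)*(Y+R)$. Using (8), the bound $\|Y\|_{\rm op}\le\sqrt\alpha$, and the boundedness of $Y$ and $R$,
$$\|H\|_2\lesssim\alpha+r\sqrt\alpha+r^2\lesssim\alpha+r^2,\qquad \|H\|_u\lesssim\alpha_u+\sqrt\alpha\,\|R\|_u+r.\tag{20}$$
Also $\|z\|_2\lesssim\alpha+r$, so (10) gives $\theta\lesssim\alpha+r$. Since $|\triangle(Z)|\lesssim\|H\|_2$, (12) gives $|\bar E|\lesssim\alpha+r^2$.

From the definition of $R$ and the identity $\mu_u=\mu+y_u+\rho_u$, for almost every $t$,
$$\dot\rho_u=\mathcal A\mu_u-F(\mu)-y_uQ_t-\bar E.$$
Put $g_u=|y_u|+\|H\|_u+\alpha+r^2$. Lemma 7 gives $\dot\rho_u=\Gamma(\mu_u,\mu)-\Gamma(\mu,\mu)+O(g_u)$. Lemma 6 then gives
$$\|\dot\rho_u+\Lambda\rho_u\|_{\mathsf W}\le(\Lambda-1)\|\rho_u\|_{\mathsf W}+O(g_u).$$
Apply Gronwall's lemma to $e^{\Lambda t}\rho_u$. As $\rho_u(0)=0$,
$$|\rho_u(t)|\lesssim\int_0^te^{-(t-t')}g_u(t')\,dt'.\tag{21}$$
Take the root mean square over $u$ and use (10) and (20). This yields $[\theta]_\kappa\lesssim[\alpha]_\kappa+[r^2]_\kappa$.

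On the other hand, (6) and (14) give
$$[r]_\kappa\lesssim[\theta]_\kappa,\qquad [\|R\|_u]_\kappa\lesssim[\theta_u]_\kappa+[\theta]_\kappa.\tag{22}$$
Thus $[r]_\kappa\lesssim[\alpha]_\kappa+[r^2]_\kappa$. Since $r$ is continuous and $r(0)=0$, Lemma 9 proves the first assertion for small $\delta$.

For an individual node, (10) and (20)–(22) now give
$$[\theta_u]_\kappa\lesssim[\alpha_u]_\kappa+[\alpha]_\kappa+\sqrt\delta\,[\theta_u]_\kappa.$$
Decreasing $\delta$ proves the second assertion.

Finally, expand $\triangle(Y+R)$. Terms with exactly one $R$ are $O(r\|Y*Y\|_2)$, and terms with at least two are $O(r^2)$. Hence
$$|\triangle(Z)-\triangle(Y)|\lesssim\alpha^2+r^2.\tag{23}$$
The third assertion follows from (11), (12), (23) and the first assertion at rate $\kappa/2$. ∎

**Proof of Theorem 2.** The quantities to be estimated are bounded. By enlarging $K$, we may therefore assume that $n$ is large and $s\le n^2$.

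Fix a small $c_1>0$ and let $\mathcal E=\bigcap_{0\le k\le T}\mathcal G_{k,c_1n^2}$. Then $\mathbb P(\mathcal E)\ge1-(T+1)e^{-c_1n^2}$. On $\mathcal E$, (19) gives
$$\sup_{t\le T}\alpha\lesssim\theta(0)+\sqrt{c_1+1/n}.$$
So Lemma 10 applies if $c\le c_1$ are small enough.

Intersect $\mathcal E$ with the events $\mathcal G_{\lfloor t\rfloor,s+1}$ for $t\in J$. There are at most $|J|+2$ of them, so the intersection has probability at least $p_*$. Take $\kappa=\gamma/2$ and insert (18) and (19) into Lemma 10. The weight $e^{-\kappa(t-t')}$ absorbs the linear growth of $s_{t'}$ in $t-t'$. This proves the first two bounds.

Using also (11) at time $0$ and $(n+s)/n^2\le2\sqrt s/n$, we get
$$[\tau+|\bar E|]_\kappa(t)\lesssim e^{-\kappa t}\big(\theta(0)^2+\tau(0)\big)+\sqrt s/n\qquad(t\in J).\tag{24}$$
This proves the third bound. ∎

**Proof of Theorem 3.** Here constants may also depend on $T_0$ or $\xi_0$. In case (a), both bounds are trivial for large $K$ unless $\Delta_0+\theta(0)\le c$. So we assume this inequality in both cases. As before, $n$ is large and $s\le n^2$.

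Let $U_{t',t}$ be the propagator of $DF(\xi_t)$ on zero-sum vectors. After decreasing $\gamma$ if necessary,
$$\|U_{t',t}\|\lesssim e^{-\gamma(t-t')}\qquad(t'\le t\le T).$$
In case (a) this holds because time is bounded. In case (b) it holds because $DF(\xi_t)$ converges to a stable matrix.

We have
$$d(\mu-\xi)=\big(F(\mu)-F(\xi)+\bar E\big)\,dt+d\bar M.\tag{25}$$
Put $f=|\mu-\xi|$ and $g=e^{-\gamma t}\Delta_0+|\bar E|+|\int_0^td\bar M\,U_{t',t}|$. Taylor expansion and variation of constants give $[f]_\kappa\lesssim[g]_\kappa+[f^2]_\kappa$.

As in (17), the martingale integral in $g$ is $O(\sqrt{s_t}/n)$ on $\mathcal G_{k,s}$. Also $|\bar E|\lesssim\theta$ by (7). Thus on $\mathcal E$, the supremum of $g$ is as small as we wish once $c,c_1$ are small and $n$ is large. Since $f(0)\le c$ and $f$ has jumps $O(n^{-2})$, Lemma 9 gives $[f]_\kappa\lesssim[g]_\kappa$.

On the event used for Theorem 2, (24) now proves (2). Bound (3) follows from (2), Theorem 2, and the inequalities $\tau\le\theta$ and $|\mu_u-\mu|\le\theta_u$. ∎

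## 7. Proof of Corollary 4

From any state, the probability that no call arrives during a unit interval and all current calls end is at least
$$e^{-\lambda N}(1-e^{-1})^{CN}.\tag{26}$$
So $\pi$ is unique and $t_{\rm mix}\le e^{Kn^2}$.

**(1)** For large $n$ there is a state with $|\mu-\xi^*|+\theta\le c$: give the links independent numbers of direct calls with law $\xi^*$. Start there and apply Theorem 3(b) with $\xi_0=\xi^*$, $T=e^{cn^2/2}$ and $J=\{T\}$. Integrating the tail bound gives $\mathbb E|\mu(T)-\xi^*|\le K/n$.

If $t_{\rm mix}\le e^{cn^2/4}$, the law at time $T$ is within $2^{-\lfloor T/t_{\rm mix}\rfloor}\le1/n$ of $\pi$ in total variation. This proves (1), after renaming constants.

**(2)** For large $n$, the second alternative in (1) cannot hold for two different zeros.

**(3)** Let $\pi_\beta$ be the Poisson$(\beta)$ law conditioned on $\{0,\dots,C\}$, and put $B(\beta)=\pi_\beta(C)$. Its mean is $m_\beta=\beta(1-B(\beta))<C$, and $\partial_\beta\pi_\beta(j)=\pi_\beta(j)(j-m_\beta)/\beta$. It follows that
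$$v_i:=\partial_\beta\pi_\beta\{i,\dots,C\}>0\quad(1\le i\le C),\qquad \beta B'\le CB,\qquad \beta B'<1-B.\tag{27}$$
The last inequality says that $\partial_\beta m_\beta>0$.

For $d=1$, every birth rate equals $\beta(\xi(C))$, where $\beta(x)=\lambda(1+2x(1-x))$. So each root of $B(\beta(x))=x$ gives a zero $\pi_{\beta(x)}$ of $F$.

We claim that a root $x<1/2$ gives a linearly stable zero if $\beta'(x)B'(\beta(x))<1$. Use the tail coordinates $q_i=\xi\{i,\dots,C\}$, with $q_0=1$ and $q_{C+1}=0$. The equation becomes
$$\dot q_i=\beta(q_C)(q_{i-1}-q_i)-i(q_i-q_{i+1}).$$
Its Jacobian $\mathsf J$ has nonnegative off-diagonal entries, since $\beta'(x)>0$. Differentiating the stationarity equation of $\pi_\beta$ in $\beta$ gives
$$(\mathsf Jv)_i=-(1-\beta'B')\,\pi_\beta(i-1)<0.$$
Gershgorin's theorem, applied to $\operatorname{diag}(v)^{-1}\mathsf J\operatorname{diag}(v)$, proves the claim.

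*A low-blocking zero.* The function $B(\beta(x))-x$ is positive at $0$. It is negative at $1/(2C)$ for large $C$, because there $\beta\le a(C+1)$ with $a<1$, so $B$ is exponentially small in $C$. At a root between these points, (27) gives $\beta'B'\le2Cx<1$.

*A high-blocking zero.* Write $\beta(x)(1-x)=\lambda h(x)$, where $h(x)=1+x-4x^2+2x^3$. At $x_c=(4-\sqrt{10})/6$ we have $h(x_c)=1/a_c$, and $h'\le0$ on $[x_c,1/2]$. Since $\lambda h(x_c)>C>m_{\beta(x_c)}$, we get $B(\beta(x_c))>x_c$.

At $x=1/2$ we have $\beta\le3C/2$, so for $C\ge5$,
$$1/B\ge1+C/\beta+C(C-1)/\beta^2>2.$$
Hence there is a root in $(x_c,1/2)$. At this root, (27) and $h'\le0$ give $\beta'B'<\beta'(x)(1-x)/\beta(x)\le1$. ∎

## 8. Proof of Proposition 5

**(1)** Split the nodes into two nearly equal halves. Call a link $e$ between the halves *isolated* if exactly one call in $[0,t]$ has $e$ among its candidate links, and that call has endpoints $e$ and arrives before $t/2$. This has probability at least $(\lambda t/2)e^{-\lambda(2d+1)t}$. So, with probability bounded below, there are $\Omega(n^2)$ isolated links. In that case $\Omega(n)$ nodes of the first half each meet $\Omega(n)$ isolated links.

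Condition on all arrivals and lists, and on all durations except those of the calls on isolated links. The remaining durations affect no other link up to time $t$. The loads of the isolated links at time $t$ are independent Bernoulli variables with parameters in $[e^{-t},e^{-t/2}]$.

By the Berry–Esseen theorem, the number of empty links differs from any prescribed value by at least $cn$ with probability bounded below. The numbers of empty links at the selected nodes are conditionally independent. By the same theorem, for small $c$, each differs from any prescribed value by at least $c\sqrt{n\log n}$ with probability at least $n^{-1/4}$. This proves both claims.

**(2)** Apply (26) on successive unit intervals. For the links at one node, the corresponding probability is at least $e^{-\Lambda n}(1-e^{-1})^{Cn}$.

**(3)** Let $n=q^2$ with $q$ a large prime, and identify the nodes with $\mathbb F_q^2$. Choose $g=\lfloor(q+1)\min(1/4,\lambda/C)\rfloor$ of the $q+1$ directions, and put $p=g/(q+1)$. Place $C$ direct calls on each link in a chosen direction, and leave the other links empty. There are $CpN\le\lambda N$ calls. Every $\mu_u(0)$ equals $\xi_0:=(1-p)\delta_0+p\delta_C$, so $\phi^2=\phi^3=0$.

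Let $A$ be the adjacency matrix of the full links and $\mathbf J$ the all-ones matrix. Put $B=A-p(\mathbf J-\mathrm{Id})$ and $h=\delta_C-\delta_0$. Then $Z_{uv}(0)=B_{uv}h$.

A nontrivial additive character is an eigenvector of $A$. Its eigenvalue is $q-g$ if its kernel is a chosen direction, and $-g$ otherwise. So $B$ kills constants, and its other eigenvalues are $q(1-p)$ and $-qp$, with multiplicities $p(n-1)$ and $(1-p)(n-1)$. Therefore
$$B^2=q(1-2p)B+np(1-p)(\mathrm{Id}-\mathbf J/n),$$
$$\sigma:=n^{-3}\operatorname{tr}B^3=n^{-3/2}(n-1)\,p(1-p)(1-2p)\asymp n^{-1/2}.$$
By (9), both $\phi^1(0)$ and $\theta(0)$ are $O(n^{-1/2})$. Also $\triangle(Z(0))=\sigma h^{\otimes3}$.

Work on $\mathcal G_{0,\log n}$ with $t\le1$, and put $\epsilon=\sqrt{\log n}/n$. By (19) and Lemma 10, $\alpha,r,\theta=O(n^{-1/2})$. Then (18) and (23) give
$$\triangle(Z(t))=\sigma\big(h^{\otimes3}+O(t)\big)+O(\epsilon).$$
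By (12), (25) and Gronwall's lemma, $|\mu(t)-\xi_t|=O(t\sigma+\epsilon)$. In particular $\mu(t)=\xi_0+O(t+\epsilon)$. Substituting these estimates back into (12) and (25) yields
$$\mu(t)-\xi_t=\sigma\big(t\,DG(\xi_0\otimes\xi_0)[h\otimes h]+O(t^2)\big)+O(\epsilon).$$

For laws $\nu$ supported on $\{0,C\}^2$, we have $G(\nu)=2\lambda\big(1-(1-\nu(0,0))^d\big)(\delta_1-\delta_0)$. Hence
$$DG(\xi_0\otimes\xi_0)[h\otimes h]=2\lambda d\,\big(1-(1-p)^2\big)^{d-1}(\delta_1-\delta_0),$$
whose norm is bounded away from zero. Since $\epsilon=o(\sigma)$, any sufficiently small fixed $t>0$ proves the claim. ∎
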